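\documentclass[12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{ex}{\par\medskip\noindent{\bf Example.\ }}{\par\medskip}
\newenvironment{proof}{\par\noindent\emph{Proof. }}{\hspace*{\fill}$\Box$\par\medskip}

\title{On counting the half-branches of a real curve singularity by a linear homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Nowel and Szafraniec which expresses
the number of half-branches of a real analytic curve germ, not necessarily
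a complete intersection, as the difference of the local degrees of two mappings.
On a small sphere, the linear homotopy between these mappings has one zero for
each half-branch, and its Jacobian is positive at every zero.
\end{abstract}

\bigskip

Consider an analytic germ $f=(f_1,\ldots,f_m):\R^n,\bO\to\R^m,\bO$ whose complex
zeros form a curve with an isolated singularity. Its real zeros other than the
origin fall into finitely many half-branches. We write $b_0$ for their number.

For $m=n-1$, Aoki, Fukuda, Nishimura and Sun \cite{afn}, \cite{fas} identified
$b_0/2$ with a local topological degree. Szafraniec extended their formula so as
to count the half-branches according to the sign of a function \cite{sz88}, and
to count those on which a function vanishes \cite{sz92}. Montaldi and van Straten
\cite{mvs} treated curves which are not complete intersections by means of
quadratic forms associated to a 1-form.

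Nowel and Szafraniec \cite[Theorem 4.1]{ns} proved that local degrees suffice for
such curves too. They replace $f$ by germs $g=(g_1,\ldots,g_{n-1})$ and $h$, where
$g$ defines a complete intersection curve with an isolated singularity. Perturbing
$h$ by a function $\omega$ of an explicitly given order, they obtain mappings
$H_\pm:\R^n,\bO\to\R^n,\bO$ with
\[ b_0=\deg_0(H_+)-\deg_0(H_-). \]
Their construction of $g$ and $h$ uses the Grauert--Hironaka division theorem and
the semicontinuity of diagrams of initial exponents. The formula is then quoted
from \cite{sz92}. A later account of a variant with $m=n=3$
\cite[Section 4]{sz17} evaluates each degree by the theorem of \cite{sz88}, as a
signed count of all half-branches of $\{g=\bO\}$, and subtracts the results.

In this paper we prove the whole theorem, including the generic choice of $g$ and
$h$ and the same bound on the order of $\omega$, from textbook facts only. The
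main point is that neither degree has to be evaluated. Their difference counts
the zeros of the linear homotopy from $H_-$ to $H_+$ on a small sphere. These
zeros correspond exactly to the zeros of $f$ on the sphere, and the Jacobian at
each of them is a positive multiple of a square. So no earlier formula for the
number of half-branches is needed. We also dispense with the division theorem and
with the semicontinuity of diagrams.

Some ingredients are borrowed. From \cite{ns} we keep the use of the theorems of
Oka and Sard, and the test of the rank at one point of each branch. The comparison
of $\omega$ with $h$ through the ideal $\langle g,h^2\rangle$ is due to Szafraniec
\cite{sz92}, \cite{sz17}. Our use of the Nakayama lemma is the customary one in
the theory of finite determinacy, and the study of a degree along the curve where
all components but one vanish goes back to Kronecker \cite{kronecker}.

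Section 1 lists the standard facts that we use. In Section 2 we explain the role
of the exponent which governs the order of $\omega$. In Section 3 we find $g$ and
$h$. Section 4 contains the main theorem and two examples.

\section{Preliminaries}

Let $n\geq 2$, and let $\K$ be $\R$ or $\C$. We write $\cO_\K$ for the ring of
convergent power series in $x_1,\ldots,x_n$ over $\K$, and $\mm$ for its maximal
ideal. For a tuple $u$ of germs, $\langle u\rangle$ is the ideal which it
generates, $Du$ is its Jacobian matrix, and $V_\R(u)$, $V_\C(u)$ are the germs of
its real and complex zeros. As in \cite{ns}, $V_\C(u)$ is called a \emph{curve with
an isolated singularity} if $\rank Du\geq n-1$ on $V_\C(u)\setminus\{\bO\}$ near
the origin. The case $V_\C(u)=\{\bO\}$ is allowed.

Besides the Nakayama lemma and Krull's intersection theorem
$\bigcap_s(I+\mm^s)=I$, we need the following facts.

\begin{itemize}
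\item[(A)] \emph{Branches} (see \cite{chirka}, \cite{lojasiewicz}). In a suitable
arbitrarily small neighbourhood of $\bO$, an analytic germ of dimension $\leq 1$
is the disjoint union of $\{\bO\}$ and finitely many branches
$\{\gamma(t)\mid 0<|t|<\varepsilon\}$ in the complex case, or half-branches
$\{\gamma(t)\mid 0<t<\varepsilon\}$ in the real case. Here $\gamma$ is analytic
and non-constant for $|t|<\varepsilon$, and $\gamma(0)=\bO$. In particular, an
analytic function which is not identically zero on a branch or half-branch has no
zeros on it near the origin.

\item[(B)] \emph{Theorems of Oka and R\"uckert} (see \cite{gr}). The ideal quotient
of two coherent sheaves of ideals on an open subset of $\C^n$ is coherent. An
ideal $I\subset\cO_\C$ with $V_\C(I)\subset\{\bO\}$ contains a power of $\mm$.

\item[(C)] \emph{Sard's theorem with parameters} (see \cite[Chapter 2]{gp}). If
$(z,A)\mapsto\Phi(z,A)$ is a smooth submersion from a product of manifolds to a
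Euclidean space, then $\bO$ is a regular value of $\Phi(\cdot,A)$ for almost
all $A$.

\item[(D)] \emph{Degree on a boundary} (see \cite[Chapter 3]{gp}). Let $W$ be a
compact oriented $n$-manifold with boundary, and let $F:W\to\R^n$ be a smooth
mapping whose zeros are non-degenerate and lie outside $\partial W$. Then the
degree of $F/|F|:\partial W\to S^{n-1}$ is the sum of the signs of the Jacobian of
$F$ at its zeros.
\end{itemize}

If the origin is an isolated zero of $H:\R^n,\bO\to\R^n,\bO$, then $\deg_0(H)$
denotes the degree of $H/|H|$ on a small sphere centred at $\bO$. Spheres are
oriented as boundaries of balls, with the outward vector first.

\section{Initial exponents}

Order the multi-indices $\alpha\in\N^n$ by comparing
$(|\alpha|,\alpha_n,\ldots,\alpha_1)$ lexicographically. For $0\neq u\in\cO_\R$,
let $\nu(u)$ be the least exponent occurring in $u$, so that $|\nu(u)|$ is the
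order of $u$. For an ideal $I$ put $\cN(I)=\{\nu(u)\mid 0\neq u\in I\}$, and let
$\cB(I)$ be the smallest set with $\cN(I)=\cB(I)+\N^n$.

Let $I\subset L$ be ideals with $\dim_\R L/I<\infty$. The set
$E=\cN(L)\setminus\cN(I)$ is finite, because germs in $L$ whose initial exponents
are distinct elements of $E$ are linearly independent modulo $I$. Put
\[ \xi(L,I)=1+\max_{\beta\in E}|\beta|-\min_{\alpha\in E}|\alpha|, \]
and $\xi(L,I)=1$ if $E$ is empty. In \cite{ns} the minimum is taken over
$\cB(L)\setminus\cN(I)$. This gives the same number, since each element of $E$
lies in $\alpha+\N^n$ for some $\alpha\in\cB(L)$, and such an $\alpha$ cannot
belong to $\cN(I)$.

\begin{lemma}\label{exponent}
If $\xi=\xi(L,I)$ then $\mm^{\xi}L\subset I$.
\end{lemma}
\begin{proof}
Let $u\in L\setminus I$. By Krull's theorem the orders of the germs in $u+I$ are
bounded, so one of these germs, say $u^*$, has the largest initial exponent. Then
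$\nu(u^*)\in E$, for otherwise we could cancel the initial term of $u^*$ by an
element of $I$. If $q\in\mm^\xi$ and $qu\notin I$, then $qu^*\in qu+I$ gives
\[ |\nu((qu)^*)|\geq|\nu(qu^*)|\geq\xi+|\nu(u^*)|, \]
which is impossible for two elements of $E$.
\end{proof}

\section{Complete intersections containing the curve}

Let $f_1,\ldots,f_m\in\mm\subset\cO_\K$, and assume that $V=V_\C(f)$ is a curve
with an isolated singularity. Put $J=\langle f\rangle$. Given
$g=(g_1,\ldots,g_{n-1})$ and $h$ with $g_i,h\in J$, we call the pair $(g,h)$
\emph{admissible} if
\begin{itemize}
\item[(i)] $V_\C(g)$ is a curve with an isolated singularity,
\item[(ii)] $V_\C(g,h)=V$.
\end{itemize}
Put $J_1=\langle g,h\rangle$ and $J_2=\langle g,h^2\rangle$, so that
$J_2\subset J_1\subset J$. The next two statements correspond to Lemma 3.3 and
Theorem 3.8 of \cite{ns}.

\begin{lemma}\label{finite}
If $(g,h)$ is admissible then $\dim_\K J/J_2<\infty$.
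\end{lemma}
\begin{proof}
Take $p\in\C^n\setminus\{\bO\}$ near the origin. If $p\notin V$ then one of
$g_i,h^2$ is a unit at $p$. If $p\in V$, then $p$ lies on a branch of $V$, so $f$
vanishes near $p$ on the smooth curve $V_\C(g)$; moreover the $g_i$ are part of a
coordinate system at $p$. In both cases the germs of the $f_j$ at $p$ belong to
the ideal generated by $g$ and $h^2$.

Thus the coherent ideal quotient $(J_2:J)$ has no zeros except possibly $\bO$,
and (B) gives $\mm^sJ\subset J_2$ over $\C$ for some $s$. For real germs, the same
inclusion over $\R$ follows by taking real parts of the coefficients. Finally,
$J/\mm^sJ$ has finite dimension.
\end{proof}

\begin{theorem}\label{generic}
There is a non-zero real polynomial $P$ in the entries of a complex $n\times m$
matrix $A$ such that the pair $(g,h)=Af$ is admissible whenever $P(A)\neq 0$. In
particular, $A$ may be chosen real.
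\end{theorem}
\begin{proof}
First we find one suitable complex matrix. Let $U$ be a small neighbourhood of
$\bO$ as in (A). For $z\in U\setminus V$ the linear mapping $A\mapsto Af(z)$ is
onto. So by (C), for almost all $A$, zero is a regular value of both $g$ and
$(g,h)$ on $U\setminus V$. Fix one point on each branch of $V$. As
$\rank Df\geq n-1$ at these points, $\rank Dg=n-1$ there for almost all $A$.

Let $A_0$ have both properties. On each branch of $V$ some maximal minor of $Dg$
is not identically zero, and so has no zeros near the origin. Together with the
regularity of $g$ outside $V$, this gives (i). The zeros of $(g,h)$ outside $V$
are isolated, so every branch of $V_\C(g,h)$ lies in $V$. This gives (ii).

Now let $A$ vary. Conditions (i) and (ii) both have the form
$V_\C(I_A)\subset V_\C(L)\cup\{\bO\}$, where the ideals $I_A\subset L$ of $\cO_\C$
are, respectively,
\[ \langle g,\ \text{maximal minors of }Dg\rangle\subset\cO_\C
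   \qquad\text{and}\qquad \langle g,h\rangle\subset\langle f\rangle . \]
In each case $d=\dim_\C L/I_{A_0}$ is finite, by (B) or by Lemma \ref{finite}. The
image of $I_A$ in the finite-dimensional space $L/\mm^{d+1}L$ is spanned by the
products of the listed generators with the monomials of degree $\leq d$. These
vectors depend polynomially on $A$, and for $A=A_0$ their span has codimension
$\leq d$. So their matrix has a minor $Q(A)$, with $Q(A_0)\neq0$, such that
whenever $Q(A)\neq 0$ the module $M=L/I_A$ satisfies
\[ \dim_\C M/\mm^{d+1}M\leq d. \]
Then $\mm^iM=\mm^{i+1}M$ for some $0\leq i\leq d$. By the Nakayama lemma
$\mm^iL\subset I_A$, and hence $V_\C(I_A)\subset V_\C(L)\cup\{\bO\}$. We take for
$P$ the product of the two polynomials $Q$ and of the two obtained from them by
conjugating the coefficients.
\end{proof}

\section{Half-branches as zeros of a homotopy}

Let $f_1,\ldots,f_m\in\mm\subset\cO_\R$. Assume that $\rank Df(\bO)<n-1$ and that
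$V_\C(f)$ is a curve with an isolated singularity. Let $(g,h)$ be any admissible
pair of real germs; one exists by Theorem \ref{generic}. By Lemma \ref{finite},
the number $\xi=\xi(J_1,J_2)$ is defined.

Take any $\omega\in\mm^{\xi+1}$ which is positive on $V_\R(g)\setminus\{\bO\}$.
This covers every $\omega$ allowed in \cite{ns}, that is, every non-negative
$k$-flat polynomial with $V_\R(g,\omega)=\{\bO\}$, where $k>\xi$ is even; for
instance $x_1^k+\cdots+x_n^k$. For $u\in\cO_\R$ write
\[ \Delta u=\frac{\partial(u,g_1,\ldots,g_{n-1})}{\partial(x_1,\ldots,x_n)}, \]
and put
\[ H_+=(\Delta(h+\omega),g),\qquad H_-=(\Delta(h-\omega),g). \]
Both mappings vanish at the origin, since $\rank Dg(\bO)\leq\rank Df(\bO)<n-1$.

\begin{theorem}[Nowel and Szafraniec]\label{main}
Under these assumptions the origin is an isolated zero of $H_+$ and of $H_-$, and
the number of half-branches of $V_\R(f)$ is
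\[ b_0=\deg_0(H_+)-\deg_0(H_-). \]
\end{theorem}
\begin{proof}
Let $S$ be any sufficiently small sphere centred at the origin. Give
$[-1,1]\times S$ the product orientation, and define
\[ F:[-1,1]\times S\to\R^n,\qquad
   F(\lambda,x)=\bigl(\Delta(h+\lambda\omega)(x),\,g(x)\bigr). \]
If $F(\lambda,x)=\bO$ then $x$ lies on one of the finitely many half-branches of
$V_\R(g)$. We examine them one at a time.

Let $\gamma$ parametrize such a half-branch, and for $u\in\cO_\R$ write
$u'=(u\circ\gamma)'(t)$. The analytic functions $|\gamma|^2$ and
$\omega\circ\gamma$ vanish at $0$ and are positive for small $t>0$, so their
derivatives are positive for small $t>0$. Hence the half-branch meets $S$ at a
single point $p=\gamma(t)$, at which the vector $v=\gamma'(t)$ points outwards and
$\omega'>0$.

Choose a positive basis $e_1,\ldots,e_{n-1}$ of $T_pS$, scaled so that
$\det[v,e_1,\ldots,e_{n-1}]=1$, and let $G$ be the matrix of $Dg(p)|T_pS$ in this
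basis. Since $\ker Dg(p)=\R v$, the number $\delta=\det G$ is not zero. Taking
determinants in
\[ D(u,g)(p)\cdot[v,e_1,\ldots,e_{n-1}]=
   \begin{bmatrix} u' & * \\ 0 & G\end{bmatrix} \]
we get $\Delta u(p)=\delta u'$. Thus
\begin{equation}\label{along}
 F(\lambda,p)=\bigl(\delta\,(h'+\lambda\omega'),\,0,\ldots,0\bigr).
\end{equation}

Suppose that $h\circ\gamma\not\equiv0$. By Lemma \ref{exponent},
$\omega h\in\mm^{\xi+1}J_1\subset\mm J_2$, so $\omega h\equiv ch^2$ modulo
$\langle g\rangle$ for some $c\in\mm$. Then $\omega=ch$ along $\gamma$. So
$\omega\circ\gamma$ vanishes at $0$ to a higher order than $h\circ\gamma$, and
$|\omega'|<|h'|$ for small $t>0$. By (\ref{along}), $F$ has no zero on
$[-1,1]\times\{p\}$.

Suppose that $h\circ\gamma\equiv0$, which by (ii) means that $\gamma$ is one of
the $b_0$ half-branches of $V_\R(f)$. By (\ref{along}), $(0,p)$ is the only zero
of $F$ on $[-1,1]\times\{p\}$. In the positive basis
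$\partial/\partial\lambda,e_1,\ldots,e_{n-1}$, the Jacobian of $F$ at this point is
\[ \det\begin{bmatrix} \delta\omega' & * \\ 0 & G\end{bmatrix}
   =\delta^2\omega'>0. \]

So $F$ has exactly $b_0$ zeros, all with $\lambda=0$ and with a positive Jacobian.
In particular $H_\pm=F(\pm1,\cdot)$ have no zeros on any small sphere. The
oriented boundary of $[-1,1]\times S$ is $\{1\}\times S-\{-1\}\times S$, and (D)
gives $\deg_0(H_+)-\deg_0(H_-)=b_0$.
\end{proof}

\begin{ex}
If $m=n-1$ then one may take $g=f$ and $h=0$. Here $J_1=J_2$ and $\xi=1$, so
$\omega=x_1^2+\cdots+x_n^2$ is allowed. The mappings $H_+$ and $H_-$ differ only
in the sign of the first component, and Theorem \ref{main} becomes the formula
$b_0=2\deg_0(\Delta\omega,f)$ of \cite{afn}.
\end{ex}

\begin{ex}
Let $f=(g,h)=(xy,x^2)$, so that $V_\R(f)$ is the $y$-axis and $b_0=2$. We have
$\cN(J_1)\setminus\cN(J_2)=\{(2,0),(3,0)\}$ and $\xi=2$. For $\omega=x^4+y^4$ the
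homotopy is
\[ F(\lambda,x,y)=\bigl(2x^2+4\lambda(x^4-y^4),\ xy\bigr). \]
On a small circle it vanishes only at the two points where $\lambda=x=0$. The
degrees are $\deg_0(H_+)=2$ and $\deg_0(H_-)=0$.

For $\omega=2(x^2+y^2)\in\mm^{\xi}$ one would get $H_+=(6x^2-4y^2,xy)$ and
$H_-=(4y^2-2x^2,xy)$, whose degrees are $2$ and $-2$. So the exponent $\xi+1$
cannot in general be replaced by $\xi$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{afn} K. Aoki, T. Fukuda, T. Nishimura, On the number of branches of the
zero locus of a map germ $(\R^n,0)\to(\R^{n-1},0)$. In \emph{Topology and Computer
Science (Atami, 1986)}, Kinokuniya, Tokyo, 1987, pp.~347--363.

\bibitem{chirka} E. M. Chirka, \emph{Complex Analytic Sets}. Kluwer, Dordrecht,
1989.

\bibitem{fas} T. Fukuda, K. Aoki, W. Z. Sun, On the number of branches of a plane
curve germ. \emph{Kodai Math. J.} {\bf 9} (1986), 179--187.

\bibitem{gr} H. Grauert, R. Remmert, \emph{Coherent Analytic Sheaves}. Springer,
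Berlin, 1984.

\bibitem{gp} V. Guillemin, A. Pollack, \emph{Differential Topology}.
Prentice-Hall, Englewood Cliffs, 1974.

\bibitem{kronecker} L. Kronecker, \"Uber Systeme von Functionen mehrer Variabeln.
\emph{Monatsber. K\"onigl. Preuss. Akad. Wiss. Berlin} (1869), 159--193, 688--698.

\bibitem{lojasiewicz} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques}.
IH\'ES, Bures-sur-Yvette, 1965.

\bibitem{mvs} J. Montaldi, D. van Straten, One-forms on singular curves and the
topology of real curve singularities. \emph{Topology} {\bf 29} (1990), 501--510.

\bibitem{ns} A. Nowel, Z. Szafraniec, On the number of branches of real curve
singularities. arXiv:1006.4756 (2010).

\bibitem{sz88} Z. Szafraniec, On the number of branches of a 1-dimensional
semianalytic set. \emph{Kodai Math. J.} {\bf 11} (1988), 78--85.

\bibitem{sz92} Z. Szafraniec, A formula for the number of branches of
one-dimensional semianalytic sets. \emph{Math. Proc. Cambridge Philos. Soc.}
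{\bf 112} (1992), 527--534.

\bibitem{sz17} Z. Szafraniec, On bifurcation of cusps. arXiv:1710.00591 (2017).

\end{thebibliography}

\end{document}
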